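\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\sla}[1]{{#1}\!\!\!/}
\newcommand{\mg}{m_{\tilde\gamma}}
\newcommand{\hmg}{\hat m_{\tilde\gamma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\non}{\nonumber}
\newcommand{\DRp}{$\overline{\rm DR}{}'$}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf All-loop Self Energies in Softly Broken Supersymmetric QED}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{\centering Abstract}

We compute electron and selectron self energies in softly broken
Supersymmetric Quantum Electrodynamics (SQED) to all loop orders in two
regimes. For arbitrary soft terms, we reduce the renormalized sum of all
$L$-loop graphs with $L-1$ closed matter loops to a one-dimensional
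integral, and obtain the corresponding pole masses. For small soft terms
we include all graphs, and show that the non-analytic part of the pole
masses is one-loop exact through second order in the breaking.

\section{Introduction}

Soft supersymmetry breaking keeps the ultraviolet behavior of a gauge
theory under good control. The admissible terms were listed by Girardello
and Grisaru \cite{GG}, and spurion methods relate their divergences to
those of the unbroken theory to all orders \cite{Yamada,HS,JJP,AGLR}. The
finite parts of the self energies, which fix the physical masses, are
harder to obtain because they are not polynomial in the soft parameters.

Nyawelo and Gondolo \cite{NG} computed the one-loop $\bar\Phi\Phi$ self
energy of SQED with superpropagators that are exact in the soft terms.
They treated a complex selectron mass and a photino mass one at a time,
and found that the divergent wave function renormalization depends on
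neither. The most complete results we know of are Martin's two-loop self
energies and pole masses in a general theory with massless gauge bosons
\cite{MartinS,MartinF}. Beyond two loops there are partial results, such
as the logarithmically enhanced three-loop terms of the gluino mass
\cite{Martin3}. The anomalous dimensions of the unbroken theory are known
to all loops for a large number of flavors \cite{FJJN}. In gauge
mediation, the mass of a light scalar has been expressed through the full
propagators of the vector multiplet \cite{MSS,IS}.

In this paper we obtain two results on the finite self energies that hold
at every loop order. The first, eqs.~\eqref{Pi}--\eqref{pole}, gives the
highest power of the number of flavors $N$ at each order. It holds at
arbitrary momentum and is exact in all soft terms at once: the photino
mass, and the complex and Hermitian scalar masses of every flavor. At one
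loop it is the complete answer. From three loops on it is, to our
knowledge, new.

The second result, eq.~\eqref{LET}, holds for any $N$ and includes all
graphs. It determines the non-analytic terms of the pole masses through
second order in the soft parameters. For the model of \cite{NG} it implies
that the two selectrons are split by
\[
M_1-M_2=2\Delta+\frac{\alpha_*}{M}\,(\Delta+\kappa)\sqrt{|m_*|^2-\Delta^2}
+\text{third order}.
\]
Here $2\Delta$ is the term linear in the soft parameters, $M$ is the pole
mass in the supersymmetric limit, $\alpha_*$ and $m_*$ are the physical
coupling and photino mass, and $\kappa$ is $|m_*|$ times the cosine of the
CP phase. The second term receives no further correction at any loop
order.

The first result builds on the bubble chain methods of
\cite{PP,BB,FJJN}. The second follows the treatment of non-analytic terms
in heavy baryon chiral perturbation theory \cite{HB}. The Ward identity
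it uses is related to the vanishing of $g-2$ in SQED \cite{FR} and to the
soft photino theorem \cite{DHMS}.

We proceed as follows. Sections \ref{sc:sqed} and \ref{sc:prop} give the
action and the dressed propagators. The self energy graphs are evaluated
in section \ref{sc:self} and renormalized in section \ref{sc:ct}. In
section \ref{sc:ex} we work out the selectron mass and photino mass
examples in closed form. Section \ref{sc:small} derives the second result.
Two appendices collect the angular averages and the scalar integrals.

\section{Super Quantum Electrodynamics}
\label{sc:sqed}

We take $N$ flavors, one of which is the electron. Each is a pair of
chiral multiplets $\Phi_\pm$ of charge $\pm1$ with superpotential
$m\Phi_+\Phi_-$. All matter masses may depend on the flavor, but we show
the label $f$ only where it is needed.

In supersymmetric gauges the vector superpropagator acquires a $1/k^4$
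term, which causes infrared divergences off shell \cite{DDHS}. We
therefore use the Wess--Zumino gauge and keep the auxiliary field $D$.
This changes the off-shell functions relative to \cite{NG}, but not the
pole masses. Let $\phi=(\phi_L,\phi_R)=(\varphi_+,\bar\varphi_-)$ be the
selectrons, $\Psi$ the Dirac electron and $\lambda$ the Majorana photino.
With $\nabla=\partial-iA$, the bare Euclidean Lagrangian is
\begin{align}
\mathcal L={}&\frac1{e_0^2}\Big[\frac14F_{mn}^2+\frac12D^2
+\frac12\bar\lambda\big(\sla\partial+m_{\tilde\gamma0}P_L
+\bar m_{\tilde\gamma0}P_R\big)\lambda\Big]\non\\
&+\sum_f\Big[|\nabla\phi|^2+\phi^\dagger(\cM^2+iD\sigma_3)\phi
+\bar\Psi(\sla\nabla+m)\Psi\non\\
&\qquad\quad+\sqrt2\big(\bar\phi_L\bar\lambda P_L\Psi
-\bar\phi_R\bar\lambda P_R\Psi+\phi_L\bar\Psi P_R\lambda
-\phi_R\bar\Psi P_L\lambda\big)\Big].
\label{L}
\end{align}
The mass $m$ is real, and
\begin{equation}
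\cM^2=\begin{pmatrix}m^2+m_+^2&0\\0&m^2+m_-^2\end{pmatrix}+\hat B,
\qquad
\hat c\equiv\begin{pmatrix}0&\bar c\\ c&0\end{pmatrix}
\quad\text{for any complex }c .
\end{equation}
The soft terms are $\mg$, $B$ and $m_\pm^2$. The model of \cite{NG} has
$N=1$ and $m_\pm^2=0$. We denote the eigenvalues of $\cM^2$ by
$x_1,x_2\ge0$ and its orthonormal eigenvectors by $v_1,v_2$, and we set
$y=m^2$. A constant value of $D$ only shifts $m_\pm^2$. We include this
shift in $m_\pm^2$, which amounts to choosing the Fayet--Iliopoulos term
so that $\langle D\rangle=0$.

We regularize by dimensional reduction \cite{DRED} in $d=4-2\eps$, with
renormalization scale $Q$. The $2\eps$ components of $A$ transverse to all
momenta are the $\eps$-scalars. They have their own mass term
$\tilde m_0^2A_i^2/2e_0^2$ \cite{JJMVY}. In terms of the renormalized
parameters we define
\begin{equation}
\alpha=\frac{e^2}{4\pi},\qquad a=\frac{N\alpha}{2\pi},\qquad
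m_S^2=\frac1N\sum_f\big(m_{f+}^2+m_{f-}^2\big).
\end{equation}

\section{The Dressed Propagators}
\label{sc:prop}

Let $G(q)=(q^2+\cM^2)^{-1}$, $S(q)=(i\sla q+m)^{-1}$ and $q'=q+k$. One
flavor adds the following terms to the quadratic kernels of $D$, $\lambda$
and $A$:
\begin{gather}
\int_q\tr\big[\sigma_3G(q)\sigma_3G(q')\big],\qquad
2\int_q\frac{i\sla q{}'\,\tr G(q)+2m\big(G_{RL}(q)P_L+G_{LR}(q)P_R\big)}
{q'^2+m^2},\non\\
\int_q\Big\{2\delta_{mn}\tr G(q)-(q+q')_m(q+q')_n\tr\big[G(q)G(q')\big]
-\tr\big[\gamma_mS(q)\gamma_nS(q')\big]\Big\}.
\label{kernels}
\end{gather}
Current conservation forbids mixing between $D$ and $A$. Summing the
geometric series in Landau gauge gives
\begin{gather}
\langle A_mA_n\rangle=e^2\,\frac{\delta_{mn}-k_mk_n/k^2}{k^2z_A},\qquad
\langle A_iA_j\rangle=\frac{e^2\delta_{ij}}{k^2z_\eps},\qquad
\langle DD\rangle=\frac{e^2}{z_D},\non\\
\langle\lambda\bar\lambda\rangle
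=e^2\,\frac{-i\sla k\,z_\lambda+\bar\mu P_L+\mu P_R}{\cN},\qquad
\cN=k^2z_\lambda^2+|\mu|^2 .
\label{props}
\end{gather}
To reduce \eqref{kernels} to the integrals $A$ and $\cB$ of appendix
\ref{sc:int}, we contract the indices and cancel scalar products against
the denominators. This yields
\begin{align}
z_D&=z_0+e^2\sum_{f,i,j}|v_i^\dagger\sigma_3v_j|^2\,\cB(x_i,x_j),\non\\
z_\lambda&=z_0+\frac{e^2}{k^2}\sum_{f,i}
\Big[(k^2+x_i-y)\cB(x_i,y)+A(x_i)-A(y)\Big],\non\\
z_A&=z_0+\frac{e^2}{(d-1)k^2}\sum_{f,i}\Big[(k^2+4x_i)\cB(x_i,x_i)
+\big((d-2)k^2-4y\big)\cB(y,y)\non\\
&\hspace{5cm}+2(d-2)\big(A(x_i)-A(y)\big)\Big],\non\\
z_\eps&=z_0+\frac{\nu}{k^2}+\frac{e^2}{k^2}\sum_{f,i}
\Big[k^2\cB(y,y)+2A(x_i)-2A(y)\Big],\non\\
\mu&=\mg+4e^2\sum_f mB\,\frac{\cB(x_1,y)-\cB(x_2,y)}{x_1-x_2}.
\label{z}
\end{align}
The minimal counterterms that make these five functions finite are
\begin{equation}
z_0\equiv\frac{e^2}{e_0^2}=1-\frac a\eps,\qquad
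z_0\,m_{\tilde\gamma0}=\mg,\qquad
\nu\equiv z_0\,\tilde m_0^2=\tilde m^2+\frac{a\,m_S^2}{\eps}.
\label{ct1}
\end{equation}

We shall need the behavior at large $k^2$ for general $d$. Put
$b=Ne^2\cB(0,0)$ and $z=z_0+2b$. Inserting \eqref{Blarge} into \eqref{z}
gives $\mu=\mg+O(k^{-2})$ and
\begin{equation}
z_X=z+\frac{\rho+c_X}{k^2}+O(k^{-4}),\qquad X=A,D,\lambda,\eps,
\label{zlarge}
\end{equation}
up to logarithms in the remainders. The term
$\rho=e^2\sum_f[2A(x_1)+2A(x_2)+4(d-3)y\,\cB(0,0)]$ is the same for all
four functions, and
\begin{equation}
c_A=2\,b\,m_S^2,\qquad c_D=2(d-3)\,b\,m_S^2,\qquad
c_\lambda=(d-2)\,b\,m_S^2,\qquad c_\eps=\nu .
\end{equation}
These coefficients obey, in any dimension,
\begin{equation}
(d-1)c_A+c_D-4c_\lambda=0 .
\label{cancel}
\end{equation}

\section{The Self Energies}
\label{sc:self}

Consider an irreducible $L$-loop self energy graph with $L-1$ closed
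matter loops. These graphs carry the highest power of $N$. Shrinking each
matter loop to a point leaves an irreducible one-loop graph, that is, a
single cycle. Every matter loop is therefore a two-point insertion in one
line of the vector multiplet. The sum over all $L$ is thus given by the
one-loop graphs built with the propagators \eqref{props}.

We write the inverse propagators as $p^2+\cM^2+\Pi$ and
$i\sla p+m+\Sigma$. With $q=p+k$ and $G=G(q)$, the Feynman rules of
\eqref{L} give
\begin{align}
\Pi_{\rm bare}&=e^2\!\int_k\Big[\frac{d-1}{k^2z_A}+\frac{2\eps}{k^2z_\eps}
-\frac{4\big(p^2k^2-(p\cdot k)^2\big)}{k^4z_A}\,G
+\frac{\sigma_3G\sigma_3}{z_D}
-\frac{4(z_\lambda\,k\cdot q+m\hat\mu)}{\cN\,(q^2+m^2)}\Big],
\label{Pibare}\\
\Sigma_{\rm bare}&=e^2\!\int_k\Big[
\frac{(d-3)\,i\sla q+2i\sla k\,(k\cdot q)/k^2+(d-1)m}{k^2z_A\,(q^2+m^2)}
+\frac{2\eps\,(i\sla q+m)}{k^2z_\eps\,(q^2+m^2)}\non\\
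&\hspace{1.8cm}+\frac{-2iz_\lambda\sla k\,(G_{LL}P_L+G_{RR}P_R)
+2(\bar\mu\,G_{RL}P_L+\mu\,G_{LR}P_R)}{\cN}\Big].
\label{Sibare}
\end{align}
The terms in \eqref{Pibare} are, in order, the photon and $\eps$-scalar
seagulls and the exchanges of the photon, of $D$ and of the photino.

Here and in the next two sections all expressions are power series in
$e^2$, so the Landau pole plays no role. We take $\tilde m^2>0$, and
$\mg\neq0$ unless $\mu$ vanishes identically. Each coefficient is then
infrared finite for Euclidean $p\neq0$.

To find the ultraviolet behavior we average over the direction of $k$,
using \eqref{avlarge} and \eqref{zlarge}. In \eqref{Pibare} the terms of
order $k^{-2}$ and the terms containing $\rho$ are proportional to
$(d-1)+2\eps+1-4=0$. By \eqref{cancel}, the only $c_X$ that survives is
$c_\eps$. The coefficient of $p^2/(k^4z)$ is
\[
-4\Big(1-\frac1d\Big)-\Big(1-\frac4d\Big)+4\Big(1-\frac2d\Big)=-1 .
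\]
In \eqref{Sibare} the coefficient of $i\sla p/(k^4z)$ is
$(1-\frac2d)-\frac2d+\frac4d=1$, and that of $m/(k^4z)$ is
$d-1+2\eps=3$. Up to terms of order $k^{-6}$, the averaged square brackets
are therefore
\begin{align}
\Pi:&\quad\frac1{k^4}\Big[\frac{4m^2-p^2-\sigma_3\cM^2\sigma_3}{z}
-\frac{4m\,\hmg+2a\,m_S^2+2\eps\,\tilde m^2}{z^2}
+\frac{4|\mg|^2}{z^3}\Big],\non\\
\Sigma:&\quad\frac1{k^4}\,\frac{i\sla p+3m}{z}.
\label{tails}
\end{align}
Apart from the $\tilde m^2$ term, the numerators do not depend on $d$.

\section{Counterterms}
\label{sc:ct}

We split the integrals at $k^2=\Lambda^2$. In the inner part we may set
$\eps=0$, because the functions \eqref{z} are finite, and the
$\eps$-scalars drop out. In the outer part we may replace the integrands
by \eqref{tails}. The coefficients in the expansion \eqref{zlarge} are
finite as $\eps\to0$, so at each order in $e^2$ the error is $\Lambda^{-2}$
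times powers of $\ln\Lambda$.

The outer integrals are elementary if we use $z$ as the integration
variable. By \eqref{B00}, $dz=-a\,g(\eps)(Q^2/k^2)^\eps\,d\ln k^2$, and
$z\to z_0$ at infinity for $\eps>0$. The radial measure contains the same
power $(Q^2/k^2)^\eps$. Hence
\begin{equation}
T_n\equiv16\pi^2\int_{k^2>\Lambda^2}\frac1{k^4z^n}
=\frac{h(\eps)}a\int_{z_0}^{z(\Lambda^2)}\frac{dz}{z^n},\qquad
h(\eps)=\frac{\Gamma(2-2\eps)}
{\Gamma(2-\eps)\Gamma(1+\eps)\Gamma(1-\eps)^2}.
\label{Tn}
\end{equation}
This is the function that appears in \cite{FJJN}. Its expansion is
\begin{equation}
h(\eps)=\sum_jh_j\eps^j=1-\eps-\eps^2+(2\zeta_3-1)\eps^3
+(3\zeta_4-2\zeta_3-1)\eps^4+\dots
\end{equation}

The upper limit in \eqref{Tn} is finite and tends to
$z_\Lambda=1+2a-a\ln(\Lambda^2/Q^2)$. All poles come from the lower limit.
They are independent of $\Lambda$ and multiply the polynomials in
\eqref{tails}, so they are removed by counterterms for the fields and for
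$m$, $B$ and $m_\pm^2$. To find what remains, note that the $\eps^0$ term
of $h(\eps)\sum_jr_j(a/\eps)^j$ is $\sum_jr_jh_ja^j$. Applying this to
$-\ln z_0$, $z_0^{-1}$ and $z_0^{-2}$, we find that minimal subtraction
replaces $T_n$ by
\begin{equation}
t_1=\frac{H(a)+\ln z_\Lambda}a,\qquad
t_2=\frac{h(a)-z_\Lambda^{-1}}a,\qquad
t_3=\frac{\big(ah(a)\big)'-z_\Lambda^{-2}}{2a},
\label{tn}
\end{equation}
where $H(a)=\int_0^a(h(x)-1)\,dx/x$.

In the same way $\eps T_2$ is replaced by $h(a)$. The whole dependence on
the $\eps$-scalar mass is then absorbed by the shift
\begin{equation}
m_\pm^2\big|_{\overline{\rm DR}{}'}
=m_\pm^2\big|_{\overline{\rm DR}}-\frac{\alpha}{2\pi}\,h(a)\,\tilde m^2 .
\label{DRp}
\end{equation}
This extends the definition of the \DRp\ scheme \cite{JJMVY,MartinV} to
all loops at this order in $N$. We use that scheme from now on.

It remains to average the inner parts in four dimensions, using
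\eqref{av4}. Define
\begin{equation}
K(x)=\frac2{w+\sqrt{w^2-4p^2k^2}},\qquad w=k^2+p^2+x,
\label{K}
\end{equation}
and let $K_m=K(m^2)$, while $K$ without an argument stands for the matrix
$K(\cM^2)$. We arrive at the renormalized self energies
\begin{align}
\Pi=\frac\alpha{4\pi}\lim_{\Lambda\to\infty}\Big\{
&\int_0^{\Lambda^2}\!dk^2\Big[\frac{3-p^2K(3-p^2k^2K^2)}{z_A}
+\frac{k^2\sigma_3K\sigma_3}{z_D}\non\\
&\hspace{2cm}-\frac{2k^2K_m\big(z_\lambda k^2(2-p^2K_m)
+2m\hat\mu\big)}{\cN}\Big]\non\\
&+\big(4m^2-p^2-\sigma_3\cM^2\sigma_3\big)\,t_1
-\big(4m\,\hmg+2a\,m_S^2\big)\,t_2+4|\mg|^2\,t_3\Big\},
\label{Pi}\\[1ex]
\Sigma=\frac\alpha{4\pi}\lim_{\Lambda\to\infty}\Big\{
&\int_0^{\Lambda^2}\!dk^2\Big[\frac{K_m}{2z_A}
\Big(i\sla p\,(3-3k^2K_m+p^2k^2K_m^2)+6m\Big)\non\\
&\hspace{2cm}+\frac{k^4z_\lambda}{\cN}\,
i\sla p\,\big((K^2)_{LL}P_L+(K^2)_{RR}P_R\big)\non\\
&\hspace{2cm}+\frac{2k^2}{\cN}
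\big(\bar\mu K_{RL}P_L+\mu K_{LR}P_R\big)\Big]
+(i\sla p+3m)\,t_1\Big\}.
\label{Si}
\end{align}
The functions \eqref{z} are taken at $\eps=0$. The term of order $e^{2L}$
is the sum of all $L$-loop graphs with $L-1$ closed matter loops, together
with their counterterms.

To continue to timelike momenta, decompose $K$ into its eigenvalues, so
that each term contains at most one function $K(x)$. In that term use
$u=k^2K(x)$ as the integration variable. From \eqref{K},
\begin{equation}
k^2=u\,p^2+\frac{u\,x}{1-u},\qquad 0<u<1,
\label{u}
\end{equation}
with $x=0$ understood as a limit. For ${\rm Im}\,p^2<0$ this path stays in
the lower half of the $k^2$ plane, where the propagators are analytic at
each order. It therefore provides the continuation to $p^2=-s-i0$. The
photon terms remain integrable at $u=0$ on the mass shell $s=x$.

Products of self energies in the pole condition contain fewer matter
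loops, and do not contribute here. Away from the two-particle thresholds
with a massive photino, the pole masses are
\begin{equation}
M_i^2=x_i+v_i^\dagger\,\Pi(p^2=-x_i)\,v_i,\qquad
M_e=m+\Sigma\Big|_{\,p^2=-m^2,\ i\sla p\to-m,\ P_{L,R}\to1/2}\,.
\label{pole}
\end{equation}
If $x_1=x_2$, the $v_i$ are chosen to diagonalize $\Pi$. The longitudinal
part of the photon propagator is not dressed. Other covariant gauges
therefore differ only by a one-loop term, which does not affect
\eqref{pole}.

The counting of section \ref{sc:self} also applies to supersymmetric QCD,
since a one-loop self energy contains no gluon self-coupling. Replace
$\alpha$ by $C_F\alpha_s$ in the prefactors, and $e^2$ by $T_Fg_s^2$ in
\eqref{z} and in $a$. Then \eqref{pole} gives the terms with $L-1$ matter
loops in the quark and squark masses.

As a check we derive the running of the parameters. At this order
$da/d\ln Q=2a^2$, while $z_X/a$, $\mu/a$, $\mg/a$ and $m_S^2$ do not depend
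on $Q$. Only the $t_n$ terms then run, and the invariance of \eqref{pole}
requires, with $h=h(a)$,
\begin{gather}
\frac{dm}{d\ln Q}=-\frac\alpha\pi\,h\,m,\qquad
\frac{dB}{d\ln Q}=-\frac\alpha\pi\Big[hB-2(ah)'\,m\,\mg\Big],\non\\
\frac{dm_\pm^2}{d\ln Q}=\frac\alpha\pi\Big[a(ah)'\,m_S^2
-\frac1a\big(a^2(ah)'\big)'\,|\mg|^2\Big].
\end{gather}
The electron and the selectrons give the same equation for $m$. It
contains no soft term, which is the gauge invariant form of the conclusion
of \cite{NG}, and it reproduces the anomalous dimension of \cite{FJJN}.
The other two equations agree with the spurion rules \cite{Yamada,JJP} and
with the terms of highest order in $N$ of the two-loop beta functions
\cite{MV,JJMVY}.

\section{Examples}
\label{sc:ex}

Let the $N-1$ flavors other than the electron be massless and free of soft
terms. In the highest power of $N$ the electron loop can be dropped. Then
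$m_S^2=0$, $\mu=\mg$ and
\begin{equation}
z_A=z_D=z_\lambda=z=1-a\ell,\qquad \ell=\ln\frac{k^2}{Q^2}-2 .
\end{equation}

\subsection{Self Energy due to Selectron Mass}

We set $\mg=0$ and $m_+^2=m_-^2$, and leave $B$ and $m_\pm^2$ otherwise
arbitrary. The matrix $\sigma_3$ then exchanges the two eigenstates.
Write $u_x=k^2K(x)$ and $p^2=-s$. By \eqref{u},
\[
k^2(1-u_x)=(x-s)u_x+su_x^2 .
\]
With this relation the on-shell integrands become $1/(k^2z)$ times
\begin{align*}
\text{electron:}&\quad
m\big[2u_y+u_y^2-\tfrac12u_{x_1}^2-\tfrac12u_{x_2}^2\big],\\
\text{selectron $i$:}&\quad
4su_{x_i}-su_{x_i}^2+4(y-s)u_y+2su_y^2-(x_j-s)u_{x_j}-su_{x_j}^2,
\qquad j\neq i .
\end{align*}
Setting every $u_x$ to $1$ gives the coefficient of $t_1$, so each power
of $u_x$ can be combined with one $t_1$. We use
$d\ln k^2/z=-d\ln z/a$ and integrate by parts, as in \cite{BB}. The
boundary term cancels the $\Lambda$ dependence of $t_1$, and we get
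\begin{align}
R_n(x)&\equiv\lim_{\Lambda\to\infty}\Big[\int_0^{\Lambda^2}
\frac{dk^2}{k^2}\frac{u_x^n}z+t_1\Big]\non\\
&=\frac{H(a)}a+\frac na\int_0^1du\,u^{n-1}
\ln\Big(1+2a-a\ln\frac{u\,[x-s(1-u)]-i0}{(1-u)\,Q^2}\Big).
\end{align}
The pole masses to all loops are
\begin{align}
M_e&=m+\frac{\alpha m}{4\pi}\Big[2R_1(y)+R_2(y)
-\tfrac12R_2(x_1)-\tfrac12R_2(x_2)\Big]_{s=y},\\
M_i^2&=x_i+\frac\alpha{4\pi}\Big[4sR_1(x_i)-sR_2(x_i)
+4(y-s)R_1(y)+2sR_2(y)\non\\
&\hspace{4.5cm}-(x_j-s)R_1(x_j)-sR_2(x_j)\Big]_{s=x_i}.
\end{align}

In the supersymmetric limit the three masses coincide, with
$M^2=m^2(1+\alpha R_1/\pi)$. At $Q=m$ the moments of $\ell$ are generated
by $\int_0^1du\,e^{t\ell}=e^{-2t}\,\Gamma(1+2t)\Gamma(1-t)/\Gamma(2+t)$,
which gives
\begin{equation}
\frac{M^2}{m^2}=1+\frac\alpha\pi\Big[2-\Big(\frac{11}2+2\zeta_2\Big)a
+\Big(\frac{37}3+12\zeta_2+\frac{14}3\zeta_3\Big)a^2+\dots\Big].
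\end{equation}
The one-loop term agrees with \cite{MartinS}.

\subsection{Self Energy due to Photino Mass}

Next we set $m=B=m_\pm^2=0$ and keep $\mg$. The electron stays massless,
and both selectrons acquire the mass
\begin{equation}
M_{\tilde e}^2=\Pi(0)=\frac\alpha\pi|\mg|^2\lim_{\Lambda\to\infty}
\Big[\int_0^{\Lambda^2}\frac{dk^2}{z\,(k^2z^2+|\mg|^2)}+t_3\Big].
\end{equation}
In the variable $v=k^2z^2/|\mg|^2$ the integrand is
$\frac{v}{1+v}\,d(z^{-2})/2a$. An integration by parts gives
\begin{equation}
M_{\tilde e}^2=\frac{|\mg|^2}{N}\Big[\big(ah(a)\big)'
-\int_0^\infty\frac{dv}{(1+v)^2}\,\frac1{z(v)^2}\Big].
\end{equation}
Here $z(v)$ is the power series solution of
\[
z=1-a\eta+2a\ln z,\qquad \eta=\ln\frac{v\,|\mg|^2}{Q^2}-2 .
\]
Lagrange inversion yields
\[
z^{-2}=1+2\eta\,a+(3\eta^2+4\eta)a^2+(4\eta^3+14\eta^2+8\eta)a^3
+\Big(5\eta^4+\frac{94}3\eta^3+48\eta^2+16\eta\Big)a^4+\dots
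\]
With the weight $dv/(1+v)^2$ the odd moments of $\ln v$ vanish, and the
second and fourth are $2\zeta_2$ and $42\zeta_4$. Through four loops, at
$Q=|\mg|$, we find
\begin{align}
M_{\tilde e}^2=\frac\alpha\pi|\mg|^2\Big[&1-\Big(\frac72+3\zeta_2\Big)a
+\big(-6+10\zeta_2+4\zeta_3\big)a^2\non\\
&+\Big(\frac{17}6+20\zeta_2-5\zeta_3-\frac{195}2\zeta_4\Big)a^3
+\dots\Big].
\end{align}

\section{Small Soft Terms}
\label{sc:small}

We now allow any $N\ge1$ and include all graphs. Let every flavor be
massive, and let $\mg$, $B_f/m$ and $m_{f\pm}^2/m$ be fixed multiples of a
scale $\delta\ll m$. We write $M$ for the pole mass of the electron
multiplet and $\alpha_*=e_*^2/4\pi$ for the coupling at zero momentum,
both at $\delta=0$. The complex photino mass, to first order in $\delta$,
is $m_*$. These three quantities include all loop corrections.

The derivation uses two standard tools. One is the expansion by regions
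for a heavy particle on its mass shell \cite{Smirnov}. Loop momenta of
order $m$ produce local operators whose coefficients are power series in
the soft terms, and loop momenta of order $\delta$ produce the graphs of a
static effective theory. The other is that the renormalized theory at
$\delta=0$ obeys the gauge and supersymmetry Ward identities \cite{HKS}.

\subsection{The Effective Theory}

The effective theory contains the photon, the photino and a static field
$\chi$ with four components: the two selectrons and the two spin states of
the electron. In real time and with canonical fields,
\begin{equation}
\mathcal L_{\rm eff}=\mathcal L_{\rm free}(A,\lambda)
+\chi^\dagger\big(i\nabla_0-E^{(1)}-E^{(2)}\big)\chi
+\frac{e_*}{\sqrt M}\big(\lambda^\beta\,\chi^\dagger Y_\beta\chi
+\text{h.c.}\big)+\dots
\label{Leff}
\end{equation}
The matrices $E^{(1)}$ and $E^{(2)}$ are linear and quadratic in the soft
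terms, and $Y_\beta$ does not depend on them.

Count derivatives, $A$ and the soft scale as $\delta$, and count $\lambda$
and $\chi$ as $\delta^{3/2}$. Assign the index $n$ to an operator of order
$\delta^{4+n}$. A graph then contributes $\delta\,(\delta/M)^{\sum n}$ to
a mass, up to logarithms, and $\sum n$ is an integer because photino
fields are contracted in pairs. The operators with $n\le1$ are as follows.
\begin{itemize}
\item With $n=0$ there are the free terms, $\nabla_0$ and $E^{(1)}$. A
term linear in the spatial derivative is excluded, since Lorentz
invariance fixes the dispersion relation.
\item With $n=\frac12$ there is only the vertex $Y_\beta$.
\item With $n=1$ there are $E^{(2)}$ and the operators bilinear in $\chi$
that contain derivatives or a field strength, but no photino. There are
also corrections to the photon and photino propagators, which first affect
the masses at order $\delta^3$.
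\end{itemize}
Interactions among the light fields start at $n=2$, because
$\lambda\sigma^{mn}\lambda=0$ for a single Majorana field.

The only interaction with $n=0$ is the coupling of $A_0$. It is
proportional to the unit matrix, and is removed by multiplying $\chi$ by a
Wilson line along the time axis. Photons then occur only in vertices with
$n\ge1$. At order $\delta^2$ a graph has at most one such vertex, so a
photon line must begin and end on it. That integral has no scale and
vanishes. Through order $\delta^2$ we are thus left with $E^{(1)}$,
$E^{(2)}$ and a single photino loop with two vertices $Y_\beta$.

\subsection{The Photino Coupling}

The matrix $Y_\beta$ is fixed at $\delta=0$, where supersymmetry is exact.
The fields $D$, $\lambda$ and $A$ couple to the components $J$, $j_\beta$
and $j_m$ of the conserved current multiplet. These satisfy \cite{MSS}
\begin{equation}
\{Q_\beta,j_\gamma\}=0,\qquad
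\{\bar Q_{\dot\beta},j_\gamma\}\propto
\sigma^m_{\gamma\dot\beta}\,(j_m+i\partial_mJ),
\label{ward}
\end{equation}
with a fixed numerical constant. The vertex $Y_\beta$ is the matrix
element of $j_\beta$ between one-particle states at rest. To have isolated
states we give $V$ a small supersymmetric mass, which preserves
\eqref{ward} and does not affect the hard coefficients.

At zero momentum transfer $\partial_mJ$ drops out, and the matrix element
of $j_m$ is fixed by the charge to be $2p_m$ times the unit matrix. The
photon and the photino have the same vacuum polarization at $\delta=0$, so
their common normalization turns $e$ into $e_*$. Thus \eqref{ward} is a
set of inhomogeneous linear equations for $Y_\beta$. They are the tree
level equations with $m$ replaced by $M$.

Their solution is unique. The supercharges act irreducibly on the four
states as the generators of a Clifford algebra. The difference $X$ of two
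solutions anticommutes with all four generators. Hence $(-1)^FX$ commutes
with them, and by Schur's lemma it is a multiple of the unit matrix. But
$X$ maps bosons to fermions, so $X=0$. The vertex therefore keeps its tree
level form to all orders, written in terms of $e_*$ and $M$.

\subsection{The Pole Masses}

Let $\hat\Delta$ denote the selectron block of $E^{(1)}$ minus its
electron entry. Its eigenvalues $\Delta_i$ are the selectron--electron
mass differences at first order. Let $w_i$ be the eigenvectors, and define
$\kappa_i=w_i^\dagger\hat m_*w_i$. We assume $\Delta_1\neq\Delta_2$ and
$|\Delta_i|\neq|m_*|$.

Since the vertex has its tree level form, the photino loop is the region
$k\sim\delta$ of the photino terms in \eqref{Pibare} and \eqref{Sibare},
with $z_\lambda=1$, $\mu=m_*$ and $e=e_*$. For an external selectron at
rest, $k\cdot q\to iMk_0$ and the electron denominator becomes
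$2M(ik_0-\Delta_i)$. For an external electron the selectron denominators
become $2M(ik_0+\Delta_i)$. The mass shifts are
\begin{gather}
\delta M_i=-\frac{e_*^2}M\,F(\Delta_i,\kappa_i),\qquad
\delta M_e=-\frac{e_*^2}{2M}\sum_iF(-\Delta_i,-\kappa_i),\non\\
F(\Delta,\kappa)=\int_k\frac{ik_0+\kappa}{(k^2+|m_*|^2)(ik_0-\Delta)}
=A(|m_*|^2)+(\Delta+\kappa)\,I(\Delta),
\end{gather}
where $I$ is given in \eqref{I}. It follows that $16\pi^2F$ is the
function
\begin{equation}
f(\Delta,\kappa)=\big[|m_*|^2-2\Delta(\Delta+\kappa)\big]
\ln\frac{|m_*|^2}{M^2}
-4(\Delta+\kappa)\sqrt{|m_*|^2-\Delta^2}\,\arccos\frac{-\Delta}{|m_*|},
\label{f}
\end{equation}
plus constant multiples of $|m_*|^2$ and $\Delta(\Delta+\kappa)$. Now
$\Delta_i(\Delta_i+\kappa_i)$ is the expectation value in $w_i$ of
$\hat\Delta^2+\frac12\{\hat\Delta,\hat m_*\}$. The additional terms,
including the poles in $\eps$, can therefore be absorbed in $E^{(2)}$.

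We conclude that, to all orders in $\alpha$,
\begin{align}
M_i&=M+w_i^\dagger E\,w_i-\frac{\alpha_*}{4\pi M}\,f(\Delta_i,\kappa_i)
+O(\delta^3),\non\\
M_e&=M+E_e-\frac{\alpha_*}{8\pi M}\sum_if(-\Delta_i,-\kappa_i)
+O(\delta^3).
\label{LET}
\end{align}
The $2\times2$ matrix $E$ and the number $E_e$ are polynomials of degree
two in the soft terms, and the remainders hold up to logarithms. Above
threshold, \eqref{f} is continued with $\Delta\to\Delta+i0$. For
$\Delta_i>|m_*|$ the imaginary part gives the width
\begin{equation}
\Gamma_i=\frac{2\alpha_*}M\,(\Delta_i+\kappa_i)\sqrt{\Delta_i^2-|m_*|^2}
+O(\delta^3).
\end{equation}

The result simplifies when the Hermitian masses $m_{f\pm}^2$ vanish, as in
\cite{NG}, or are of order $\delta^2$. Consider the $R$ symmetry under
which $\varphi_\pm$ and $\lambda$ have charge $1$ and $\Psi$ is neutral.
It has no gauge anomaly, and the parameters $B_f$ and $\mg$ carry charge
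$-2$. The off-diagonal entries of $E$ are then of first order in $\delta$,
while its diagonal entries and $E_e$ are of second order. Consequently
$\Delta_1=-\Delta_2\equiv\Delta$ and $\kappa_1=-\kappa_2\equiv\kappa$.

Both components of each $w_i$ now have modulus $1/\sqrt2$, so the second
order part of $E$ cancels in $M_1-M_2$. The logarithms in \eqref{f} cancel
as well. Using $\arccos(-x)+\arccos x=\pi$, we obtain
\begin{equation}
M_1-M_2=2\Delta+\frac{\alpha_*}M\,(\Delta+\kappa)\sqrt{|m_*|^2-\Delta^2}
+O(\delta^3).
\label{split}
\end{equation}
Here $\kappa=|m_*|\cos\vartheta$, where $\vartheta$ is the relative phase
of $m_*$ and $\hat\Delta_{RL}$. The second order term is completely
determined by the first order spectrum and by $\alpha_*/M$.

We can check \eqref{split} at one loop in the limit $B\to0$. There
$\Pi_{RL}=-4e^2m\,\mg\,\cB(m^2,|\mg|^2)$. On the mass shell
$16\pi^2\cB$ contains the term $-\pi|\mg|/m$, so $\Pi_{RL}$ contains
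$\alpha\,\mg|\mg|$. This adds $\alpha\kappa|\mg|/m$ to $M_1-M_2$, as
required.

\section{Summary}

We have extended the one-loop self energies of softly broken SQED to every
loop order in two ways. Eqs.~\eqref{Pi}--\eqref{pole} give the
renormalized self energies and pole masses at the highest power of $N$,
with no expansion in the soft terms. Eq.~\eqref{LET} gives the
non-analytic terms of the pole masses through second order in the soft
terms, with no expansion in $1/N$ and to all orders in $\alpha$. In the
model of \cite{NG} it fixes the entire second order selectron splitting.

Neither result is a complete three-loop calculation. The first omits the
graphs with fewer matter loops, and the second leaves the polynomials $E$
and $E_e$ undetermined. At the highest power of $N$, these polynomials
follow from expanding \eqref{pole}.

\appendix
\numberwithin{equation}{section}

\section{Identities}
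\label{sc:id}

Brackets denote the average over the direction of $k$, and $q=p+k$.
Expanding the denominator at large $k^2$ and using
$\langle k_mk_n\rangle=k^2\delta_{mn}/d$ gives
\begin{align}
\Big\langle\frac1{q^2+x}\Big\rangle
&=\frac1{k^2}-\frac{x+(1-\frac4d)p^2}{k^4}+\dots,&
\Big\langle\frac{\sla k}{q^2+x}\Big\rangle
&=-\frac{2\sla p}{d\,k^2}+\dots,\non\\
\Big\langle\frac{k\cdot q}{q^2+x}\Big\rangle
&=1-\frac{x+(1-\frac2d)p^2}{k^2}+\dots,&
\Big\langle\frac{\sla k\,(k\cdot q)}{q^2+x}\Big\rangle
&=-\frac{\sla p}d+\dots
\label{avlarge}
\end{align}
In four dimensions the measure is $\frac2\pi\sin^2\theta\,d\theta$, and
the average of $1/(q^2+x)$ is the function $K(x)$ of \eqref{K}. It obeys
$wK(x)=1+p^2k^2K(x)^2$. Writing $2k\cdot p=(q^2+x)-w$, we find
\begin{equation}
\Big\langle\frac{k\cdot p}{q^2+x}\Big\rangle=-\frac12p^2k^2K(x)^2,\qquad
\Big\langle\frac{(k\cdot p)^2}{q^2+x}\Big\rangle
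=\frac14p^2k^2K(x)\big(1+p^2k^2K(x)^2\big).
\label{av4}
\end{equation}
In averages that contain $\sla k$, it is replaced by
$\sla p\,(k\cdot p)/p^2$.

\section{One Loop Scalar Integrals}
\label{sc:int}

The measure is $\int_q=(Q^2e^{\gamma_E}/4\pi)^\eps\int d^dq/(2\pi)^d$. For
a function of $k^2$ alone it reads
\[
\int_k=\frac{e^{\gamma_E\eps}}{16\pi^2\,\Gamma(2-\eps)}
\int dk^2\,k^2\Big(\frac{Q^2}{k^2}\Big)^\eps .
\]
The basic integrals are
\begin{align}
A(x)&=\int_q\frac1{q^2+x}
=\frac x{16\pi^2}\Big[-\frac1\eps-1+\ln\frac x{Q^2}\Big]+O(\eps),\\
\cB(x,y)&=\int_q\frac1{(q^2+x)((q+k)^2+y)}\non\\
&=\frac1{16\pi^2}\Big[\frac1\eps-\int_0^1dt\,
\ln\frac{tx+(1-t)y+t(1-t)k^2}{Q^2}\Big]+O(\eps).
\end{align}
For vanishing masses we have exactly
\begin{equation}
\cB(0,0)=\frac{g(\eps)}{16\pi^2\eps}\Big(\frac{Q^2}{k^2}\Big)^\eps,\qquad
g(\eps)=e^{\gamma_E\eps}\,
\frac{\Gamma(1+\eps)\Gamma(1-\eps)^2}{\Gamma(2-2\eps)}.
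\label{B00}
\end{equation}
At large $k^2$ either both lines carry a large momentum or only one does.
The first region is expanded in the masses, using
$\int_qq^{-4}(q+k)^{-2}=-(d-3)\cB(0,0)/k^2$. The second gives tadpoles.
Together,
\begin{equation}
\cB(x,y)=\cB(0,0)\Big[1+(d-3)\frac{x+y}{k^2}\Big]
+\frac{A(x)+A(y)}{k^2}+O(k^{-4}).
\label{Blarge}
\end{equation}

The static integral of section \ref{sc:small} is defined for $\Delta<0$
and continued analytically. The $k_0$ integration leaves the integral of
$1/[2\omega(\omega-\Delta)]$ over $d-1$ spatial dimensions, with
$\omega^2=\vec k^2+|m_*|^2$. Its value is standard \cite{HB}:
\begin{align}
I(\Delta)&=\int_k\frac1{(k^2+|m_*|^2)(ik_0-\Delta)}\non\\
&=\frac1{8\pi^2}\Big[\Delta\Big(\frac1\eps+2-\ln\frac{|m_*|^2}{Q^2}\Big)
-2\sqrt{|m_*|^2-\Delta^2}\,\arccos\frac{-\Delta}{|m_*|}\Big]+O(\eps).
\label{I}
\end{align}

{\small
\begin{thebibliography}{99}
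\bibitem{GG} L.~Girardello and M.~T.~Grisaru, Nucl.\ Phys.\ B194 (1982) 65.
\bibitem{Yamada} Y.~Yamada, Phys.\ Rev.\ D50 (1994) 3537.
\bibitem{HS} J.~Hisano and M.~Shifman, hep-ph/9705417.
\bibitem{JJP} I.~Jack, D.~R.~T.~Jones and A.~Pickering, hep-ph/9803405.
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi,
hep-ph/9803290.
\bibitem{NG} T.~S.~Nyawelo and P.~Gondolo, ``One-loop Self Energies in
Softly Broken Supersymmetric QED,'' arXiv:0811.3708.
\bibitem{MartinS} S.~P.~Martin, hep-ph/0502168.
\bibitem{MartinF} S.~P.~Martin, hep-ph/0509115.
\bibitem{Martin3} S.~P.~Martin, hep-ph/0608026.
\bibitem{FJJN} P.~M.~Ferreira, I.~Jack and D.~R.~T.~Jones, hep-ph/9702304;
P.~M.~Ferreira, I.~Jack, D.~R.~T.~Jones and C.~G.~North, hep-ph/9705328.
\bibitem{MSS} P.~Meade, N.~Seiberg and D.~Shih, arXiv:0801.3278.
\bibitem{IS} K.~Intriligator and M.~Sudano, arXiv:1001.5443;
J.~Y.~Lee, arXiv:1001.1940.
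\bibitem{PP} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ 95
(1984) 277.
\bibitem{BB} M.~Beneke and V.~M.~Braun, hep-ph/9411229;
P.~Ball, M.~Beneke and V.~M.~Braun, hep-ph/9502300.
\bibitem{HB} E.~Jenkins and A.~V.~Manohar, Phys.\ Lett.\ B255 (1991) 558;
V.~Bernard, N.~Kaiser and U.-G.~Mei\ss ner, hep-ph/9501384.
\bibitem{FR} S.~Ferrara and E.~Remiddi, Phys.\ Lett.\ B53 (1974) 347.
\bibitem{DHMS} T.~T.~Dumitrescu, T.~He, P.~Mitra and A.~Strominger,
arXiv:1511.07429.
\bibitem{DDHS} M.~Dine, P.~Draper, H.~E.~Haber and L.~Stephenson Haskins,
arXiv:1607.06995.
\bibitem{DRED} W.~Siegel, Phys.\ Lett.\ B84 (1979) 193; D.~M.~Capper,
D.~R.~T.~Jones and P.~van Nieuwenhuizen, Nucl.\ Phys.\ B167 (1980) 479.
\bibitem{JJMVY} I.~Jack, D.~R.~T.~Jones, S.~P.~Martin, M.~T.~Vaughn and
Y.~Yamada, hep-ph/9407291.
\bibitem{MartinV} S.~P.~Martin, hep-ph/0111209.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys.\ Rev.\ D50 (1994) 2282.
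\bibitem{Smirnov} V.~A.~Smirnov, \emph{Applied Asymptotic Expansions in
Momenta and Masses} (Springer, 2002).
\bibitem{HKS} W.~Hollik, E.~Kraus and D.~St\"ockinger, hep-ph/9907393.
\end{thebibliography}
}

\end{document}
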